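\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\He{\mathrm{He}}
\def\tr{\mathrm{tr}}
\def\Var{\mathrm{Var}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Exact efficiency bounds in time-varying models\\ with arbitrarily rough parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider smooth Markov models with exogenous covariates, in which some parameters are constant and the others are $\alpha$-H\"older functions of rescaled time. For every $\alpha\in(0,1]$, we compute the exact local asymptotic minimax risk for the constant parameters. The usual semiparametric bound is correct when $\alpha>1/4$. When $\alpha\leq 1/4$, the efficient score must be orthogonal to all products of present and past likelihood derivatives of total order at most $\lfloor 1/(2\alpha)\rfloor$. The optimal variance is therefore a step function of $\alpha$, possibly with infinitely many steps. The lower bound holds at every parameter. Under a moment condition on the covariates, we construct an estimator which attains it at almost every parameter, and at every parameter in nondegenerate models. In centered Gaussian autoregressions and in the ARCH(1) model, the rate $\sqrt n$ survives for all $\alpha>0$.
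\end{abstract}

\section{Introduction}
Locally stationary models \citep{Dahlhaus,DRW} let the parameters of a time series drift with time. Often only some of them need to drift, as in the regression
\begin{equation}\label{reg}
y_i=x_{1,i}'\theta+x_{2,i}'\eta(i/n)+e_i,\quad 1\leq i\leq n,
\end{equation}
where the regressors may include lags of $y_i$. \citet{ZW} estimated $\theta$ at the rate $\sqrt n$ by averaging local estimators. \citet{Tr} used partial regressions instead. For Gaussian errors and a Lipschitz function $\eta$, he derived an efficient information matrix, and he attained the corresponding bound when the noise variance depends on time only. Related $\sqrt n$-consistent estimators are given by \citet{TrARCH} for ARCH processes, by \citet{Gir} for heterogeneous regressions and by \citet{Mies} for integrated parameters.

A convolution theorem does not see the regularity of $\eta$. It gives the same bound for Lipschitz curves and for very rough ones, although such bounds need not be attainable \citep{RB}. This leaves open the best possible accuracy for $\theta$ when $\eta$ is only known to be $\alpha$-H\"older.

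We answer this question in a class of nonlinear models which contains the autoregressions of the form (\ref{reg}). We define information matrices $\Sigma_1\succeq\Sigma_2\succeq\cdots$, the first being the classical one, and show that the optimal limiting distribution is
\begin{equation}\label{answer}
\mathcal{N}\left(0,\Sigma_k^{-1}\right),\qquad k=\max\left\{1,\left\lfloor \frac{1}{2\alpha}\right\rfloor\right\}.
\end{equation}
If $\Sigma_k$ is singular, the rate $\sqrt n$ is lost. The reason is that a H\"older curve can oscillate by $n^{-\alpha}$ between two consecutive observations. The joint moments of order $j$ of these oscillations have size $n^{-j\alpha}$, and they act as additional nuisance parameters when $j\alpha\leq 1/2$.

For independent data, the threshold $1/4$ is known from variance estimation \citep{WBCL} and from the theory of higher-order influence functions \citep{R08,R09,LMNR}. For the functionals studied in the latter papers, the classical bound is attained above the threshold and the rate $\sqrt n$ is lost below it. Here the rate often persists while the constant changes. The closest methodological work concerns scores projected on the higher derivatives of \citet{Bha}: see \citet{SM}, \citet{WL}, the higher-order orthogonality of \citet{MSZ}, and \citet{BJW,BJW2}. The second-order terms used below appear in the tests for random coefficients of \citet{Che} and, with lagged products, of \citet{CHP}. Our contribution is to show that these projections give the exact minimax constant, at an order determined by the smoothness. We know of no earlier result of this kind for time-varying models.

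The transition density is parametric throughout, so a noise density or a conditional variance of unknown form is not covered. Our dependence and moment conditions are also stronger than those of \citet{Tr}. The law of the covariates is unknown.

Section 2 contains the assumptions, the lower bound and the estimator. Section 3 applies the results to autoregressive processes. The two theorems are proved in Section 4.

\section{Semiparametric estimation in time-varying Markov models}
We observe $(y_i,z_i)$, $1\leq i\leq n$, where $(z_i)$ is a triangular array of covariates, possibly absent. Put $x_i=(y_{i-1},\ldots,y_{i-q},z_i')'$, with $y_i=0$ for $i\leq0$. Given all the covariates and the earlier responses, $y_i$ has density
\begin{equation}\label{model}
f\left(\cdot\mid x_i;\theta,\eta(i/n)\right)
\end{equation}
with respect to a fixed $\sigma$-finite measure $dy$. The parameter $\beta=(\theta,\eta)$ of $f$ ranges over a compact convex set $\Theta\subset\R^{p_1}\times\R^{p_2}$ with nonempty interior, and $p=p_1+p_2$. We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $\Vert\cdot\Vert_s$ for the $\mathbb{L}^s$ norm and $[\cdot]_\alpha$ for the H\"older seminorm on $[0,1]$.

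\subsection{Assumptions and efficient information of order $k$}
Fix $\epsilon_0>0$. An \emph{admissible model} is obtained by running the recursion from zero initial values at some time, with parameters $\beta_i\in\Theta$ such that $|\beta_{i+1}-\beta_i|\leq\epsilon_0$. Its covariates come from the array or from one of the laws $Q_u$ below. All constants in the following conditions are uniform, and $\rho<1$.

\begin{description}
\item[A1] The density $f$ is positive and infinitely differentiable in $\beta$. There is a function $V(x,y)\geq1$ such that $|\partial_\beta^b\log f|\leq C_bV^{C_b}$ for each multi-index $b\neq0$, and $\sup_\beta\int V(x,y)^sf(y\mid x;\beta)dy<\infty$ for all $x$ and $s$.
\item[A2] There are stationary laws $Q_u$, $u\in[0,1]$, such that the law of $(z_{i+1},\ldots,z_{i+l})$ is within $Cl^C(|u-i/n|+1/n)^{1/2}$ of the corresponding marginal of $Q_u$ in total variation. The array and the $Q_u$ are absolutely regular, with coefficients at most $C\rho^l$.
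\item[A3] In every admissible model, $V_i=V(x_i,y_i)$ satisfies $\Vert V_i\Vert_s\leq C_s$ for all $s$. Moreover, if $P^z_{i,i+l}$ is the transition kernel of $Y_i=(y_i,\ldots,y_{i-q+1})$ given the covariates,
$$\E\left\Vert P^z_{i,i+l}(Y_i,\cdot)-P^z_{i,i+l}(0,\cdot)\right\Vert_{TV}\leq C\rho^l.$$
\end{description}
By Lemma \ref{basic} below, a constant parameter $\beta$ and the law $Q_u$ define a stationary process. We denote its law by $\P_{\beta,u}$.
\begin{description}
\item[A4] For all $(\beta,u)$, the Fisher information $F(\beta,u)=\E_{\beta,u}[\partial_\beta\log f\,\partial_\beta\log f']$ is nonsingular. For $\beta^*\neq\beta$, we have $\P_{\beta,u}\left(f(y_0\mid x_0;\beta^*)\neq f(y_0\mid x_0;\beta)\right)>0$.
\end{description}

For $b\in\N^{p_2}$, and for a finitely supported sequence $a=(a_0,a_1,\ldots)$ of such multi-indices, set
$$S_i(\beta)=\partial_\theta\log f(y_i\mid x_i;\beta),\quad B_i^b(\beta)=\frac{\partial_\eta^bf(y_i\mid x_i;\beta)}{f(y_i\mid x_i;\beta)},\quad B_{i,a}(\beta)=\prod_{l\geq0}B_{i-l}^{a_l}(\beta).$$
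We write $|b|$ for the order of $b$ and $|a|=\sum_l|a_l|$. Let $\mathcal{A}_k=\{a:a_0\neq0,\ |a|\leq k\}$, and let $\mathcal{H}_k$ be the closed span of $\{B_{0,a}(\beta):a\in\mathcal{A}_k\}$ in $\mathbb{L}^2(\P_{\beta,u})$. The \emph{efficient information of order $k$} is
\begin{equation}\label{info}
\Sigma_k=\int_0^1\I_k\left((\theta,\eta(u)),u\right)du,\qquad \I_k(\beta,u)=\Var_{\beta,u}\left[S_0-\mathrm{Proj}\left(S_0\mid\mathcal{H}_k\right)\right].
\end{equation}

\paragraph{Note.} The space $\mathcal{H}_1$ is spanned by the scores for $\eta$. In a Gaussian autoregression whose noise variance is a coordinate of $\eta$, $\Sigma_1$ is the matrix $\Sigma^*$ of \citet{Tr}. The space $\mathcal{H}_2$ also contains the second derivatives, and the products of the present score for $\eta$ with each of its past values.

\subsection{The lower bound}
From now on, $\alpha\in(0,1]$ and $k$ is given by (\ref{answer}). Fix a parameter $(\theta,\eta)$ with $[\eta]_\alpha<\infty$ and with values in the interior of $\Theta$. Let $L_n=O(\log n)$ be a positive sequence which is either constant or tends to infinity. If $\alpha\in\{1/4,1/6,1/8,\ldots\}$, we require $L_n\to\infty$. Define
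$$\mathcal{U}_n=\left\{(\theta^*,\eta^*):\ |\theta^*-\theta|+\sup_u|\eta^*(u)-\eta(u)|\leq n^{-\alpha/3},\ [\eta^*-\eta]_\alpha\leq L_n\right\}.$$
Let $w\geq0$ be a bounded loss function whose sublevel sets are closed, convex and symmetric. The local minimax risk is
$$\mathcal{R}_n(w)=\inf_{\hat\theta}\ \sup_{(\theta^*,\eta^*)\in\mathcal{U}_n}\E_{\theta^*,\eta^*}\,w\left(\sqrt n(\hat\theta-\theta^*)\right),$$
where the infimum runs over all estimators.

\begin{theo}\label{lower}
Assume {\bf A1-A4}. If $\Sigma_k$ is nonsingular, then
$$\liminf_n\mathcal{R}_n(w)\geq\E w(Z),\qquad Z\sim\mathcal{N}(0,\Sigma_k^{-1}).$$
If $\Sigma_k$ is singular, then $\mathcal{R}_n(\mathbf{1}_{\{|\cdot|>t\}})\to1$ for every $t>0$.
\end{theo}

\subsection{Estimation of $\theta$}
In this subsection and in the proof of Theorem \ref{upper}, we replace $\alpha$ by $\min(\alpha,1/2)$. This enlarges $\mathcal{U}_n$ and does not change $k$. Choose $\tau$ such that
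\begin{equation}\label{tau}
0<(2k+3)\tau<(k+1)\alpha-1/2.
\end{equation}
In particular $\tau<\alpha/5$. Let $\nu$ be the power of two in $[n,2n)$, and set
$$\ell=(\log_2\nu)^2,\quad m=4^k\ell,\quad N=\lfloor n^\tau\rfloor,\quad \epsilon=\tau/10,\quad r=\nu^{-\epsilon},\quad K=2k+1.$$

\paragraph{A finite family of products.} Start from the set $\{0\}$. A move inserts or deletes an integer $l\geq1$, and is allowed only if the current set meets $[l-\ell,l-1]$. A set is \emph{reachable} if it can be obtained by such moves without ever holding more than $2k$ points. Let $\mathcal{C}$ be the set of $a\in\mathcal{A}_k$ whose support $\{l:a_l\neq0\}$ is reachable. By Lemma \ref{east}, these supports lie in $[0,m]$. Put $B_i=(B_{i,a})_{a\in\mathcal{C}}$ and, for a $|\mathcal{C}|\times p_1$ matrix $c$,
$$\psi_i(\beta,c)=S_i(\beta)-c'B_i(\beta).$$

For a window $\mathbf{z}_i=(z_{i-2m+1},\ldots,z_i)$, consider the model with constant parameter $\beta$ started from $Y_{i-2m}=0$. In this model, define
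$$A(\beta\mid\mathbf{z}_i)=\E\left[B_iB_i'\mid\mathbf{z}_i\right]+\nu^{-1}I,\qquad g(\beta\mid\mathbf{z}_i)=\E\left[B_iS_i'\mid\mathbf{z}_i\right].$$
These functions are known. Their means under $Q_u$ are denoted by $A(\beta,u)$ and $g(\beta,u)$. The last assumption allows us to estimate these means. It is void when there are no covariates.
\begin{description}
\item[A5] For each $s$, the variable $X=v'A(\beta\mid\mathbf{z}_i)v$ satisfies $\Vert X\Vert_s\leq(\log n)^{C_s}\Vert X\Vert_1$ for large $n$, uniformly in $v$, $\beta$ and $i$, under the array and under the $Q_u$.
\end{description}

\paragraph{The estimator.} Cut the sample into consecutive pieces of length $N$. The \emph{core} $\T_j$ of piece $j$ is obtained by deleting its first $3m$ points. For each piece $j$ with enough predecessors, we take three steps.
\begin{enumerate}
\item \emph{Pilot.} Use the cores of the $\lceil\sqrt n/N\rceil$ pieces ending with piece $j-K-2$. Let $\tilde\beta=(\tilde\theta,\tilde\eta)$ maximize the average of $\log f(y_i\mid x_i;\beta)$ over $\Theta$, and let $-\tilde F$ be the Hessian of this average at $\tilde\beta$. Let $\tilde A(\beta)$ and $\tilde g(\beta)$ be the averages of $A(\beta\mid\mathbf{z}_i)$ and $g(\beta\mid\mathbf{z}_i)$. Let $\mathcal{B}$ be the ball with center $\tilde\beta$ and radius $r$. Piece $j$ is \emph{retained} if $\tilde F$ is invertible, $\mathcal{B}\subset\Theta$ and
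$$\max_{\mathcal{B}}\det\tilde A\leq4\min_{\mathcal{B}}\det\tilde A.$$
\item \emph{Local corrections.} For $1\leq s\leq K$, let $T_s$ be the $\eta$-component of
$$\tilde\beta+\tilde F^{-1}|\T_{j-s}|^{-1}\sum_{i\in\T_{j-s}}\partial_\beta\log f(y_i\mid x_i;\tilde\beta).$$
Let $\hat A$ and $\hat g$ be the averages of $A(\cdot\mid\mathbf{z}_i)$ and $g(\cdot\mid\mathbf{z}_i)$ over $\T_{j-K-1}$. As functions of $\beta$, set
$$\tilde c=\tilde A^{-1}\tilde g,\quad \hat c=\tilde c+\tilde A^{-1}(\hat g-\hat A\tilde c),\quad \Psi(\beta)=\sum_{i\in\T_j}\psi_i\left(\beta,\hat c(\beta)\right).$$
\item \emph{Elimination of $\eta$.} Let $P$ be the Taylor polynomial of degree $K$ of $\Psi$ at $\tilde\beta$. Let $U_j(\theta)$ be the polar form of the polynomial $P(\theta,\cdot)$, evaluated at $(T_1,\ldots,T_K)$.
\end{enumerate}
The polar form of a polynomial $R$ of degree at most $K$ is the unique symmetric multi-affine function of $K$ arguments whose diagonal is $R$ \citep{Ram}. For any center $\eta_*$, it equals
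\begin{equation}\label{polar}
\sum_{l=0}^K\frac{1}{l!}\binom{K}{l}^{-1}\sum_{s_1<\cdots<s_l}D^lR(\eta_*)\left[T_{s_1}-\eta_*,\ldots,T_{s_l}-\eta_*\right].
\end{equation}
Finally, let $U$ be the sum of the $U_j$ over the retained pieces. The estimator $\hat\theta$ is a zero of $U$ closest to the first pilot $\tilde\theta$, or this pilot itself if $U$ has no zero.

Let $\mathcal{E}$ be the set of $(\beta,u)$, with $\beta$ interior to $\Theta$, such that for infinitely many $\nu$ the function $\det A(\cdot,u)$ varies by more than a factor $2$ on the ball with center $\beta$ and radius $2r$. We call the parameter $(\theta,\eta)$ \emph{nonexceptional} if $((\theta,\eta(u)),u)\notin\mathcal{E}$ for almost every $u$.

\begin{theo}\label{upper}
Assume {\bf A1-A5}.
\begin{enumerate}
\item For every $u$, the set $\{\beta:(\beta,u)\in\mathcal{E}\}$ has Lebesgue measure zero. Hence, for every curve $\eta$, the parameter $(\theta,\eta+t)$ is nonexceptional for almost all $(\theta,t)\in\R^p$ which keep it in the interior of $\Theta$.
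\item Suppose that $(\theta,\eta)$ is nonexceptional and that $\Sigma_k$ is nonsingular. Under any sequence $(\theta_n,\eta_n)\in\mathcal{U}_n$,
$$\sqrt n\left(\hat\theta-\theta_n\right)\Rightarrow\mathcal{N}\left(0,\Sigma_k^{-1}\right),\qquad -n^{-1}\partial_\theta U(\hat\theta)=\Sigma_k+o_\P(1).$$
\end{enumerate}
\end{theo}

Since $w$ is bounded and continuous almost everywhere, the two theorems give the exact risk.

\begin{cor}\label{exact}
Under the conditions of Theorem \ref{upper}(2), $\mathcal{R}_n(w)\to\E w(Z)$, where $Z\sim\mathcal{N}(0,\Sigma_k^{-1})$.
\end{cor}

\paragraph{Notes}
\begin{enumerate}
\item The estimator uses $k$ and $\tau$. It uses neither $L_n$, nor the center of $\mathcal{U}_n$, nor the law of the covariates. It is designed to settle the asymptotic question, and we make no claim about small samples.
\item No rank condition is imposed on the products $B_{0,a}$, which can be linearly dependent when several lag coefficients vary. The set $\mathcal{E}$ is the price of this generality. It is empty when $\alpha>1/4$, and for every $\alpha$ under the condition of Proposition \ref{nondeg}.
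\end{enumerate}

\subsection{Comparison with plug-in projected scores}
A score which is orthogonal to order $k$ can be combined with a plug-in estimator of the nuisance whose error is $o_\P(n^{-1/(2k+2)})$ \citep{MSZ,BJW}. With the nonparametric rate $n^{-\alpha/(2\alpha+1)}$, this requires $\alpha>1/(2k)$. The condition fails on the whole interval $(1/(2k+2),1/(2k)]$ on which $\Sigma_k$ is the right information. One would have to use the order $k+1$, which loses efficiency whenever $\Sigma_{k+1}\neq\Sigma_k$.

The polar form closes this gap. As in the $U$-statistics of \citet{R08}, powers of one estimator are replaced by products of independent ones. The bias then depends only on the biases of the $T_s$, which are almost as small as $n^{-\alpha}$.

\section{Asymptotic efficiency for autoregressive processes}

\subsection{A nondegeneracy condition}
Under $\P_{\beta,u}$, let $\Gamma$ be the conditional second moment matrix of $(B_0^b)_{1\leq|b|\leq k}$ given $(y_t,z_t)_{t<0}$.

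\begin{prop}\label{nondeg}
Assume {\bf A1-A4}. Suppose that $k=1$, or that $\sup_{\beta,u}\P_{\beta,u}(\lambda_{\min}(\Gamma)\leq t)\to0$ as $t\to0$. Then {\bf A5} holds and $\mathcal{E}$ is empty.
\end{prop}

\paragraph{Proof of Proposition \ref{nondeg}}
Under the condition on $\Gamma$, we show that the finite sums $\Phi=\sum_{|a|\leq j}c_aB_{0,a}$, $j\leq k$, satisfy
\begin{equation}\label{riesz}
\Vert\Phi\Vert_s\leq C_s|c|\quad(s\geq2),\qquad \E\Phi^2\geq\kappa_j|c|^2,
\end{equation}
with $\kappa_j>0$, uniformly in $(\beta,u)$. Here $a_0=0$ is allowed. The case $j=0$ is trivial. For $j\geq1$, sort the products according to their latest factor:
$$\Phi=c_0+\sum_{i\leq0}\ \sum_{1\leq|b|\leq j}B_i^b\Phi_{i,b}.$$
Each $\Phi_{i,b}$ is a sum of order at most $j-1$ which depends on the observations before time $i$. The terms indexed by $i$ are martingale differences. The inequalities of Burkholder, Minkowski and H\"older give $\Vert\Phi\Vert_s^2\leq C(c_0^2+\sum_{i,b}\Vert\Phi_{i,b}\Vert_{2s}^2)$, and the first bound follows by induction.

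With $\Phi_i=(\Phi_{i,b})_b$, the variance of the term indexed by $i$ is at least
$$t\left(\E|\Phi_i|^2-\Vert\Phi_i\Vert_4^2\,\P(\lambda_{\min}(\Gamma)\leq t)^{1/2}\right).$$
For $t$ small enough, the second bound follows by induction.

By (\ref{riesz}), or by {\bf A4} if $k=1$, and by Lemma \ref{basic}, the mean of $A(\beta\mid\mathbf{z}_i)$ has eigenvalues bounded away from zero for large $n$. The moments of $A(\beta\mid\mathbf{z}_i)$ and of its derivatives are bounded by powers of $\log n$. This gives {\bf A5}. It also bounds the gradient of $\log\det A(\cdot,u)$ by a power of $\log n$, so that $\mathcal{E}$ is empty.$\square$

\subsection{Linear autoregressions with exogenous covariates}
Consider model (\ref{reg}). The regressors are the $q$ lags, the covariates and possibly a constant, divided in any way between $x_{1,i}$ and $x_{2,i}$.
\begin{description}
\item[B1] For $\beta\in\Theta$, the autoregressive polynomial has no root in the closed unit disc. The $e_i$ are i.i.d., independent of the covariates, and have all moments. Their density $\varphi$ is positive and smooth, and the derivatives of $\log\varphi$ have polynomial growth.
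\item[B2] The covariates satisfy {\bf A2}, and their moments of each order are uniformly bounded. Under each $\P_{\beta,u}$, the regressors have a nonsingular second moment matrix.
\end{description}

\begin{prop}\label{ARX}
Conditions {\bf B1-B2} imply {\bf A1-A4}. They also imply {\bf A5} if the finite-dimensional laws of the covariates are log-concave, for instance Gaussian. When $e_i\sim\mathcal{N}(0,1)$, the following holds.
\begin{enumerate}
\item If there is no constant regressor and the covariates are centered Gaussian or absent, then for every $k$,
$$\Sigma_1^{-1}\preceq\Sigma_k^{-1}\preceq\binom{k-1+p_2/2}{k-1}\Sigma_1^{-1}.$$
\item If $x_{2,i}=1$, then {\bf A5} holds without log-concavity, $\mathcal{E}$ is empty, and
$$\I_1=\Var(x_{1,0}),\qquad \I_k=\Var\left(\E[x_{1,0}\mid(z_t)_t]\right)\quad\mbox{for all }k\geq2.$$
\end{enumerate}
\end{prop}

\paragraph{Notes}
\begin{enumerate}
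\item In the first case, the rate $\sqrt n$ is attained for every $\alpha>0$ at all nonexceptional parameters, whichever coefficients vary. The upper inequality can be an equality. Take $y_i=\eta(i/n)y_{i-1}+\theta y_{i-2}+e_i$, to which Proposition \ref{nondeg} applies, at $\theta=0$ and $\eta=0$. The projection of $S_0=e_0y_{-2}$ on $\mathcal{H}_2$ is $e_0y_{-1}^2y_{-2}/3$. The optimal variance is thus $1$ for $\alpha>1/4$ and $3/2$ for $1/6<\alpha\leq1/4$.
\item In the second case, $\eta$ is a trend. If it is rough, only the part of the regressors explained by the covariates carries information. Without covariates, the rate $\sqrt n$ is impossible for $\alpha<1/4$.
\end{enumerate}

\paragraph{Proof of Proposition \ref{ARX}}
Assumption {\bf A1} holds with $V=1+|x|+|y|$, and {\bf A4} follows from {\bf B2}. By compactness, some fixed power of the companion matrix is a strict contraction uniformly on $\Theta$. For small $\epsilon_0$, products of successive companion matrices therefore decay geometrically, as in Proposition 1 of \citet{Tr}. This gives the moments in {\bf A3}. The two laws compared in {\bf A3} are translates of each other by a vector of norm at most $C\rho^l|Y_i|$. Conditioning on all but the last $q$ errors bounds their distance by $C\rho^l|Y_i|\int|\varphi'|$.

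The variable $X$ in {\bf A5} is a polynomial of degree at most $2k$ in the covariates. Under a log-concave law, such polynomials satisfy $\Vert X\Vert_s\leq C_{s,k}\Vert X\Vert_1$ in every dimension \citep{CW}.

For Gaussian errors, $S_0=x_{1,0}e_0$ and $B_i^b=x_{2,i}^b\He_{|b|}(e_i)$, where $\He_j$ is the $j$th Hermite polynomial.
\begin{enumerate}
\item Let $\tilde x$ be the residual of the regression of $x_{1,0}$ on $x_{2,0}$. It is independent of $x_{2,0}$ and has variance $\I_1$. Let $R$ be the polynomial of degree at most $2k-1$ such that $\E[R(x_{2,0})H(x_{2,0})]=H(0)$ for all polynomials $H$ of degree at most $2k-1$. Put $W=e_0\tilde xR(x_{2,0})$.

If $|a_0|\geq2$, then $W$ is orthogonal to $B_{0,a}$. If $|a_0|=1$, then $B_{0,a}=e_0x_{2,0}^{a_0}\Phi$, where $\Phi$ is a polynomial of degree at most $2k-2$ in the past Gaussian variables. Then $\E[\tilde x\,x_{2,0}^{a_0}\Phi\mid x_{2,0}]$ is a polynomial of degree at most $2k-1$ which vanishes at $0$. Hence $W$ is orthogonal to $\mathcal{H}_k$.

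We have $\E WS_0'=\I_1$ and $\E WW'=\I_1\E R^2$, so the Cauchy-Schwarz inequality gives $\I_k\succeq\I_1/\E R^2$. Expand $R$ in the Hermite basis and use $\sum_j\He_{2j}(0)^2t^j/(2j)!=(1-t)^{-1/2}$. This shows that $\E R^2$ is the coefficient of $t^{k-1}$ in $(1-t)^{-1-p_2/2}$, which is the stated binomial coefficient.
\item Here $\Gamma=\mathrm{diag}(1!,\ldots,k!)$, so Proposition \ref{nondeg} applies. The space $\mathcal{H}_k$ consists of functions of the errors. It contains $e_0$ and, when $k\geq2$, all the $e_0e_{-l}$ with $l\geq1$. The formulas follow because $x_{1,0}-\E[x_{1,0}\mid(z_t)_t]$ is linear in the past errors.$\square$
\end{enumerate}

\subsection{Two nonlinear examples}
Let the $e_i$ be i.i.d.\ standard Gaussian. The first example shows that every step in (\ref{answer}) can occur. The second is an ARCH model of the type studied by \citet{TrARCH}.

\begin{prop}\label{nonlin}
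In the following models, {\bf A1-A5} hold and $\mathcal{E}$ is empty for every $k$.
\begin{enumerate}
\item Let $y_i=\theta\sin(y_{i-1})+\eta(i/n)+e_i$. At $\theta=0$,
$$\Sigma_k=\exp(-1)\sum_{j\geq k}\frac{1}{j!}\int_0^1\sin^2\left(\eta(u)+j\pi/2\right)du.$$
If $\eta$ is not constant, this sequence is positive and strictly decreasing.
\item Let $y_i=\sigma_ie_i$ and $\sigma_i^2=\eta(i/n)+\theta y_{i-1}^2$, with $\Theta\subset(0,1)\times(0,\infty)$. Then $\Sigma_k>0$ for every $k$.
\end{enumerate}
\end{prop}

\paragraph{Proof of Proposition \ref{nonlin}}
In both cases, {\bf A2} and {\bf A5} are void and {\bf A4} is immediate.
\begin{enumerate}
\item Take $V=1+|y|$. The conditional mean is bounded, so Doeblin's condition gives {\bf A3}. Again $\Gamma=\mathrm{diag}(1!,\ldots,k!)$. At $\theta=0$,
$$S_0=e_0\sin(\eta+e_{-1})=\exp(-1/2)\sum_{j\geq0}\frac{\sin(\eta+j\pi/2)}{j!}\,e_0\He_j(e_{-1}).$$
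The terms with $j<k$ belong to $\mathcal{H}_k$, and the others are orthogonal to it.
\item Take $V=1+y^2/(1+x^2)$, so that $V_i\leq C(1+e_i^2)$. For two trajectories driven by the same errors, the difference of the conditional variances contracts in $\mathbb{L}^1$. These variances are bounded away from zero, and {\bf A3} follows. We have $B_0^b=(2\sigma_0^2)^{-b}\He_{2b}(e_0)$. Thus $\Gamma$ is diagonal, and Proposition \ref{nondeg} applies because $\E\sigma_0^2$ is bounded.

Suppose that $S_0=y_{-1}^2B_0^1$ lies in $\mathcal{H}_k$. By (\ref{riesz}), it has an expansion with square summable coefficients. Identifying the coefficient of $\He_2(e_0)$ and using (\ref{riesz}) again, we find that $y_{-1}^2$ has all moments. This is impossible, since $\E y_0^{2s}\geq\theta^s\,\E e_0^{2s}\,\E y_0^{2s}$ and $\theta^s\E e_0^{2s}>1$ for large integers $s$.$\square$
\end{enumerate}

\section{Proofs of Theorem \ref{lower} and Theorem \ref{upper}}

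\subsection{Additional results for the proof of Theorem \ref{lower}}
We often use the following consequence of H\"older's inequality. If two laws are at total variation distance $t$, and $\Vert H\Vert_s\leq M$ under both, then the two means of $H$ differ by at most $CMt^{1-1/s}$.

Differentiation under the integral sign is justified by {\bf A1} and {\bf A3}. Indeed, Sobolev's inequality bounds the supremum of an integrand over $\Theta$ by the integrals over $\Theta$ of finitely many of its derivatives. In particular, when the parameter is constant and equal to $\beta$, the $S_i(\beta)$ and the $B_{i,a}(\beta)$ with $a_0\neq0$ are martingale differences, conditionally on all the covariates.

\begin{lem}\label{basic}
Assume {\bf A1-A3}.
\begin{enumerate}
\item In an admissible model, restarting the recursion from zero at time $i$ changes the joint law of the covariates, of $(y_t)_{t\leq i}$ and of $(Y_t)_{t\geq i+l}$ by at most $C\rho^l$ in total variation. The process $(y_i,z_i)$ is absolutely regular at a uniform geometric rate. The stationary laws $\P_{\beta,u}$ exist and have the same properties.
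\item Let $H$ be a function of a fixed number of consecutive observations, bounded by a power of the corresponding $V_t$. Then $\E_{\beta,u}H$ is continuous in $(\beta,u)$. The mean of $H$ at time $i$ in an admissible model tends to $\E_{\beta,u}H$, uniformly, as $n\to\infty$, $i/n\to u$, the starting time recedes from $i$, and the parameters at each fixed lag from $i$ tend to $\beta$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{basic}}
The first assertion restates {\bf A3}. After a restart at time $i+l$, the observations later than $i+2l$ are generated from the covariates later than $i+l$ and from independent randomness. Together with {\bf A2}, this gives absolute regularity. The first assertion also shows that the law of the covariates and of $(y_t)_{t\geq i}$ converges in total variation as the starting time tends to $-\infty$. This defines $\P_{\beta,u}$.

For the second point, restart both models $l$ steps before the observations used by $H$. By {\bf A1} and {\bf A3}, changing the parameters by at most $d$ then costs $Cld$ in total variation. By {\bf A2}, changing the covariates costs $Cl^C(|u-i/n|+1/n)^{1/2}$, or $Cl^C|u-v|^{1/2}$ between $Q_u$ and $Q_v$. Let these errors tend to zero, and then let $l\to\infty$.$\square$

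\begin{lem}\label{finite}
For each $\zeta>0$, there are a finite subset of $\mathcal{A}_k$ and Lipschitz row vectors $c_a^0(u)$, indexed by this subset, such that
$$\Sigma^0(u)=\Var_{(\theta,\eta(u)),u}\Big[S_0-\sum_ac_a^0(u)'B_{0,a}\Big]$$
satisfies $\int_0^1\Sigma^0\succeq\Sigma_k$ and $\tr(\int_0^1\Sigma^0-\Sigma_k)\leq\zeta$.
\end{lem}

\paragraph{Proof of Lemma \ref{finite}}
The first inequality holds for all coefficients. Minimize $\E|S_0-\sum_ac_a'B_{0,a}|^2+|c|^2/l$, the sum running over the $a\in\mathcal{A}_k$ supported in $[0,l]$. The minimizer is continuous in $u$ by Lemma \ref{basic}. The minimum is bounded and decreases to $\tr\,\I_k$ as $l\to\infty$. Apply dominated convergence, and approximate the minimizer uniformly by Lipschitz functions.$\square$

\subsection{Proof of Theorem \ref{lower}}
We construct a family of mixtures over $\mathcal{U}_n$ which is locally asymptotically normal, with information close to $\Sigma_k$. Suppose first that $k\geq2$. Take $c^0$ from Lemma \ref{finite}, with largest lag $m_0$, and fix integers $M>m_1>m_0$. Cut time into blocks of length $M$, and let $u_j=jM/n$. The last incomplete block is left unperturbed in $\eta$, and contributes $o_\P(1)$ to the log likelihood ratio below.

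\begin{itemize}
\item \emph{The prior.} Put $\gamma_n=L_nn^{-\alpha}/(2\sqrt{p_2})$. Then $\gamma_n=o(n^{-\alpha/3})$ and $\sqrt n\gamma_n^k\to\infty$. Let $\pi$ be the uniform density on the cube $[-\gamma_n,\gamma_n]^{Mp_2}$. Let $\phi$ be obtained by rescaling to this cube a fixed smooth probability density with compact support in $(-1,1)^{Mp_2}$. For $\delta=(\delta_1,\ldots,\delta_M)$ and $m_1<i\leq M$, write $\partial^{i,a}=\prod_l\partial_{\delta_{i-l}}^{a_l}$. For $t\in\R^{p_1}$, set
$$\pi_{j,t}=\pi-\sum_{i=m_1+1}^M\sum_a(-1)^{|a|}\left(c_a^0(u_j)t\right)\partial^{i,a}\phi.$$
This function has integral one, and $|\pi_{j,t}/\pi-1|\leq C|t|\gamma_n^{-k}$ on the cube. For $t=h/\sqrt n$ with $h$ bounded and $n$ large, it is therefore a density larger than $\pi/2$.

Draw $\delta$ from $\pi_{j,t}$ in block $j$, independently over the blocks. Add to $\eta$ the piecewise linear function which takes these values at the points $i/n$. Its H\"older seminorm is at most $2\sqrt{p_2}\gamma_nn^\alpha=L_n$. Together with $\theta+t$, this defines a prior on $\mathcal{U}_n$. Let $\P_{n,h}$ be the resulting law of the data.

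\item \emph{The scores.} Let $\mathcal{L}_j(t,\delta)$ be the product of the densities (\ref{model}) over block $j$. Given the covariates, $\P_{n,h}$ has density $\prod_jp_j(t)$. Integration by parts gives
$$p_j(t)=\int\mathcal{L}_j(t,\delta)\pi(\delta)d\delta-\sum_{i,a}\left(c_a^0(u_j)t\right)\int\partial^{i,a}\mathcal{L}_j(t,\delta)\phi(\delta)d\delta.$$
Let $\bar V_j$ be the maximum of the $V_i$ over the block. We have $\phi\leq C\pi$ and $p_j(t)\geq\frac12\int\mathcal{L}_j\pi$. By {\bf A1}, the first three derivatives of $p_j$ are thus bounded by $C\bar V_j^Cp_j$.

The ratio $\partial^{i,a}\mathcal{L}_j/\mathcal{L}_j$ is the product $B_{i,a}$ at position $i$ of the block, evaluated at the perturbed parameters. Also $|\log(\mathcal{L}_j(0,\delta)/\mathcal{L}_j(0,0))|\leq C\gamma_n\bar V_j^C$. Under $\P_{n,0}$, all moments of $\bar V_j$ are bounded. It follows that $\xi_j=\partial_t\log p_j(0)$ satisfies
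$$\max_j\Big\Vert\xi_j-\sum_{i=1}^MS_i+\sum_{i=m_1+1}^M\sum_ac_a^0(u_j)'B_{i,a}\Big\Vert_4\to0,$$
where $i$ is the position in the block, and $S_i$ and $B_{i,a}$ are evaluated at $(\theta,\eta(u_j))$.

\item \emph{The expansion.} Given the perturbations, the model is admissible. Lemma \ref{basic} and the orthogonality of martingale differences under the stationary laws give, in probability,
$$\frac1n\sum_j\xi_j\xi_j'\to\Omega:=\left(1-\frac{m_1}{M}\right)\int_0^1\Sigma^0(u)du+\frac{m_1}{M}\int_0^1\E_{(\theta,\eta(u)),u}[S_0S_0']du.$$
This matrix is nonsingular by {\bf A4}. Under $\P_{n,0}$, the $\xi_j$ and the $\partial_t^2p_j(0)/p_j(0)$ are martingale differences with bounded moments. Taylor's formula and the martingale central limit theorem \citep{McL} yield
$$\log\frac{d\P_{n,h}}{d\P_{n,0}}=\frac{h'}{\sqrt n}\sum_j\xi_j-\frac12h'\Omega h+o_\P(1),\qquad\frac{1}{\sqrt n}\sum_j\xi_j\Rightarrow\mathcal{N}(0,\Omega).$$
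\end{itemize}

Under such an expansion, the local asymptotic minimax theorem \citep[Theorem 3.11.5]{VWW} states that every sequence of estimators satisfies
$$\sup_{H\ \mathrm{finite}}\ \liminf_n\ \max_{h\in H}\E_{n,h}w\left(\sqrt n(\hat\theta-\theta)-h\right)\geq\int w\,d\mathcal{N}(0,\Omega^{-1}).$$
Each risk on the left is an average of risks over $\mathcal{U}_n$. So the right-hand side is a lower bound for $\liminf\mathcal{R}_n(w)$. Let $M\to\infty$ and then $\zeta\to0$. Then $\Omega\to\Sigma_k$, which gives both assertions.

If $k=1$, no prior is needed. Use blocks of length one and the parameters $(\theta+t,\eta-c^0t)$, which belong to $\mathcal{U}_n$ for large $n$. The same expansion holds with $\Omega=\int\Sigma^0\succeq\Sigma_1$, and $\Sigma_1$ is nonsingular by {\bf A4}.$\square$

\subsection{Additional results for the proof of Theorem \ref{upper}}
A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. We write $x\lesssim y$ if, for every $\zeta>0$, $x=O(n^\zeta y)$ up to a negligible term. All bounds are uniform in $i$, $j$, $\beta$ and $u$. Note that $m\lesssim1$, $|\mathcal{C}|\lesssim1$, and that $\rho^\ell$ is negligible. By {\bf A1} and {\bf A3}, the derivatives of $A(\beta\mid\mathbf{z}_i)$ and $g(\beta\mid\mathbf{z}_i)$ have all their moments $\lesssim1$.

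The true parameter is $(\theta_n,\eta_n)\in\mathcal{U}_n$. We now put $u_j=jN/n$ and $\beta_j=(\theta_n,\eta_n(u_j))$.

A statistic attached to time $i$ uses only the observations in $(i-2m,i]$. The observations used in distinct pieces are therefore separated by gaps of length $m$. By Lemma \ref{basic}, their joint law is at negligible total variation distance from the product of its marginals. \emph{We may thus assume that the pieces are independent.}

Similarly, suppose that $H_i$ depends on the observations in $(i-2m,i]$ and has all its moments $\lesssim1$. For a union $\T$ of cores,
\begin{equation}\label{moment}
\Big\Vert\sum_{i\in\T}(H_i-\E H_i)\Big\Vert_s\lesssim|\T|^{1/2}.
\end{equation}
To see this, split $\T$ into progressions of step $3m$, and compare each with a sum of independent variables. For $s=2$, it suffices that $\Vert H_i\Vert_2\lesssim1$ and $\Vert H_i\Vert_4\leq n^C$.

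The first lemma shows that the products outside $\mathcal{C}$ can be ignored, however ill-conditioned $A$ may be.

\begin{lem}\label{local}
In an admissible model with constant parameter, $\E[B_{i,a}B_{i,a^*}]$ and $\E[S_iB_{i,a^*}]$ are negligible, uniformly in $a\in\mathcal{C}$ and $a^*\in\mathcal{A}_k\setminus\mathcal{C}$.
\end{lem}

\paragraph{Proof of Lemma \ref{local}}
Let $O$ and $O^*$ be the supports of $a$ and $a^*$, with $O=\{0\}$ in the case of $S_i$. Call a point $l\geq1$ of $O\cup O^*$ a \emph{head} if this union does not meet $[l-\ell,l-1]$.

Suppose that every head lies in $O\cap O^*$. Starting from $O$, insert the points of $O^*\setminus O$ in increasing order, and then delete those of $O\setminus O^*$ in decreasing order. All these moves are allowed, and at most $2k$ points are used. So $O^*$ is reachable, which is a contradiction.

Hence some head $l$ belongs to only one support. The product of all the factors at lags $\geq l$ has a single factor at its latest time, and so has mean zero. The other factors depend on observations at least $\ell-q$ steps later. Absolute regularity completes the proof.$\square$

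\begin{lem}\label{change}
Let $\T$ be a time interval of length at least $m$, on which the true parameters are $\beta+\delta_t$ with $|\delta_t|\leq d$. Assume that $d|\T|\leq n^{-\zeta_0}$ for some $\zeta_0>0$. Let $\E^\circ$ refer to the model with the same covariates and constant parameter $\beta$, started just before $\T$. Let $\mathcal{L}^{(s)}$ be the Taylor polynomial of degree $s$, in $\delta$, of
$$\mathcal{L}=\prod_{t\in\T}\frac{f(y_t\mid x_t;\beta+\delta_t)}{f(y_t\mid x_t;\beta)}.$$
If $H$ depends on the observations in $\T$ other than the first $m/2$, and $|H|\leq n^C\max_\T V_t^C$, then
$$\left|\E H-\E^\circ[H\mathcal{L}^{(s)}]\right|\lesssim(d|\T|)^{s+1}\,\E^\circ|H|.$$
\end{lem}

\paragraph{Proof of Lemma \ref{change}}
By Lemma \ref{basic}, $\E H-\E^\circ[H\mathcal{L}]$ is negligible. Let $\zeta>0$ be small. On the event $\max_\T V_t\leq n^\zeta$, {\bf A1} gives $|\mathcal{L}-\mathcal{L}^{(s)}|\leq C(n^{C\zeta}d|\T|)^{s+1}$. The complement has negligible probability in both models, by {\bf A3}. It thus contributes negligibly to $\E^\circ[H\mathcal{L}]$ and to $\E^\circ[H\mathcal{L}^{(s)}]$.$\square$

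\begin{lem}\label{pilot}
Assume {\bf A1-A5}, and write $A=A(\beta,u_j)$ and $g=g(\beta,u_j)$.
\begin{enumerate}
\item Let $1/n\leq t\leq n^{-1/3}$. Let $\mathbf{z}$ be a window of the array at a time $i$ with $|i/n-u_j|\leq t$, or a window drawn from $Q_u$ with $|u-u_j|\leq t$. Then
$$A^{-1/2}\left(A(\beta\mid\mathbf{z})-A\right)A^{-1/2}\quad\mbox{and}\quad A^{-1/2}\left(g(\beta\mid\mathbf{z})-g\right)$$
have all their moments $\lesssim1$, and means of norm $\lesssim t^{1/2}$. Moreover $|A^{-1/2}g|\leq C$.
\item There is an event $E_j$, depending on the pilot sample and with negligible complement, on which
$$|\tilde\beta-\beta_j|+|\tilde F-F(\beta_j,u_j)|\leq n^{-\alpha/2+\epsilon},$$
$$\sup_\beta\left\{|A^{-1/2}(\tilde A-A)A^{-1/2}|+|A^{-1/2}(\tilde g-g)|\right\}\leq n^{-1/4+\epsilon},$$
and the derivatives of $\tilde A$ and $\tilde g$, up to any prescribed order, are bounded by $n$.
\end{enumerate}
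\end{lem}

\paragraph{Proof of Lemma \ref{pilot}}
\begin{enumerate}
\item For a unit vector $v$, the variable $X=v'A^{-1/2}A(\beta\mid\mathbf{z})A^{-1/2}v$ has mean one under $Q_{u_j}$. Under the law considered, {\bf A2} and {\bf A5} give $|\E X-1|\lesssim t^{1/2}(1+\E X)$. So $\E X$ is bounded, and the claims on $A(\beta\mid\mathbf{z})$ follow from {\bf A5}. Those on $g$ follow from $|v'A^{-1/2}g(\beta\mid\mathbf{z})|^2\leq X\,\E[|S_i|^2\mid\mathbf{z}]$.
\item The bounds on the derivatives follow from the inequalities of Sobolev and Markov. For fixed $\beta$, the first point with $t\asymp n^{-1/2}$ and (\ref{moment}) show that the quantity in braces has all its $\mathbb{L}^s$ norms $\lesssim n^{-1/4}$. A union bound over a grid of mesh $n^{-4}$ makes the estimate uniform in $\beta$.

The same argument applies to the average of $\log f(y_i\mid x_i;\beta)-\log f(y_i\mid x_i;\beta_j)$ and to its first two derivatives. By Lemma \ref{change} and {\bf A2}, their means differ from those under $\P_{\beta_j,u_j}$ by $\lesssim n^{-\alpha/2}$. So, outside a negligible event, they are uniformly within $n^{-\alpha/2+\epsilon/2}$ of these stationary means. By {\bf A4} and compactness, the stationary criterion is at most $-\kappa|\beta-\beta_j|^2$, with $\kappa>0$ uniform. Thus $\tilde\beta-\beta_j$ tends to zero, and the first-order condition gives the rate.$\square$
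\end{enumerate}

\subsection{Proof of Theorem \ref{upper}}
The matrix $A(\cdot,u)$ and the radius $r$ depend on $n$ only through $\nu$. The bound of Lemma \ref{det} is summable over the powers of two. The first point therefore follows from the Borel-Cantelli lemma and Fubini's theorem.

We turn to the second point. Let $\chi_j$ be the indicator that piece $j$ is retained and that $E_j$ holds. With probability tending to one, $U=\sum_j\chi_jU_j$. Put $c=A^{-1}g$ and $|v|_A=|A^{1/2}v|$, and define
$$J(\beta,u)=\E[S_iS_i']-g(\beta,u)'A(\beta,u)^{-1}g(\beta,u),$$
the expectation being taken in the model which defines $A(\beta,u)$. In that model, every coefficient matrix $c^*$ satisfies
\begin{equation}\label{pyth}
\E\left[\psi_i(\beta,c^*)\psi_i(\beta,c^*)'\right]+\nu^{-1}c^{*\prime}c^*=J+(c^*-c)'A(c^*-c).
\end{equation}
In particular, $J$ is nonnegative and bounded.

In the first four items below, we fix $j$ and condition on a pilot sample for which $\chi_j=1$. We take $u=u_j$ and $\beta\in\mathcal{B}$. The variables $\hat c,T_1,\ldots,T_K$ and piece $j$ are then independent. Write $\bar\Psi=\E\Psi$ and $\bar P=\E P$, so that $\bar P$ is the Taylor polynomial of $\bar\Psi$.

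\begin{itemize}
\item \emph{The local corrections.} We have
$$\hat c-c=(I-\tilde A^{-1}\hat A)(\tilde c-c)+\tilde A^{-1}(\hat g-\hat Ac).$$
Lemma \ref{pilot} gives $|c|_A\leq C$ and $|\tilde c-c|_A\lesssim n^{-1/4+\epsilon}$. Using its first point with $t\asymp N/n$, and (\ref{moment}), we get
\begin{equation}\label{chat}
|\E\hat c-c|_A\lesssim n^{-1/2+\tau},\qquad\big\Vert\,|\hat c-c|_A\big\Vert_2\lesssim N^{-1/2}.
\end{equation}
By Lemma \ref{change}, {\bf A2} and Taylor's formula, the scores which enter $T_s$ have mean $-F(\beta_j,u_j)(\tilde\beta-\beta_j)$, up to an error $\lesssim|\tilde\beta-\beta_j|^2+(N/n)^\alpha$. With $d_n=n^{-\alpha+2\tau}$, it follows that, for large $n$,
\begin{equation}\label{T}
|\E T_s-\eta_n(u_j)|\leq d_n,\qquad\Vert T_s-\eta_n(u_j)\Vert_2\lesssim N^{-1/2}.
\end{equation}

\item \emph{Regularity in $\beta$.} On piece $j$, the true parameters are within $2r$ of $\beta$. Apply Lemma \ref{change} with $s=0$ and $\T=(i-2m,i]$. Since $A\succeq\nu^{-1}I$, negligible terms are absorbed, and $\Vert v'B_i(\beta)\Vert_2\leq C|v|_A$ for all $v$. Now write
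$$\Psi(\beta)=\sum_{i\in\T_j}\psi_i(\beta,c)-(\hat c-c)'\sum_{i\in\T_j}B_i(\beta).$$
By (\ref{moment}) and (\ref{chat}), $\Vert\Psi\Vert_2\lesssim N$ and $\Vert\Psi-\bar\Psi\Vert_2\lesssim N^{1/2}$ on $\mathcal{B}$. Both functions are quadratic in the entries of $\tilde A^{-1}$. As the piece is retained, Lemma \ref{rational} gives, on $\mathcal{B}$,
\begin{equation}\label{deriv}
\Vert\partial^bP\Vert_2\lesssim Nr^{-|b|},\qquad\Vert\partial^b(P-\bar P)\Vert_2\lesssim N^{1/2}r^{-|b|},
\end{equation}
\begin{equation}\label{rest}
\Vert\Psi(\beta)-P(\beta)\Vert_2\lesssim N\left(|\beta-\tilde\beta|/r\right)^{K+1}+n^{-2}.
\end{equation}
On $E_j$, the ratio $\det\tilde A/\det A$ tends to one uniformly. So Lemma \ref{rational} also applies to $J$, and
\begin{equation}\label{Jlip}
|J(\beta,u_j)-J(\tilde\beta,u_j)|\lesssim|\beta-\tilde\beta|/r+n^{-2}.
\end{equation}

\item \emph{The bias.} Put $\bar c=\E\hat c$. By independence, $\bar\Psi(\beta)=\sum_{i\in\T_j}\E\psi_i(\beta,\bar c)$. Let $\beta=(\theta_n,\eta^*)$ with $|\eta^*-\eta_n(u_j)|\leq d_n$. Apply Lemma \ref{change} to $H=\psi_i(\beta,\bar c)$, with $s=k$, $d=2d_n$ and $\T=(i-2m,i]$. Here $\E^\circ|H|\leq C$, and the coefficient of $\delta^a/a!$ in $\E^\circ[H\mathcal{L}^{(k)}]$ is $\E^\circ[HB_{i,a}]$.

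This coefficient vanishes if $a_0=0$, because $H$ is a martingale difference. It is negligible if $a\in\mathcal{A}_k\setminus\mathcal{C}$, by Lemma \ref{local} and since $|\bar c|\leq C\nu^{1/2}$. For $a\in\mathcal{C}$, Lemma \ref{pilot} and (\ref{chat}) give
\begin{equation}\label{ortho}
\left|\E^\circ[B_iH']\right|=\left|\E g(\beta\mid\mathbf{z}_i)-\E A(\beta\mid\mathbf{z}_i)\bar c+\nu^{-1}\bar c\right|\lesssim n^{-1/2+\tau}.
\end{equation}
Hence $|\bar\Psi(\beta)|\lesssim N(n^{-1/2+\tau}d_n+d_n^{k+1})$. We have $(|\beta-\tilde\beta|/r)^2\lesssim n^{-\alpha+4\epsilon}\leq d_n$ and $K+1=2(k+1)$. By (\ref{rest}), the same bound therefore holds for $\bar P(\beta)$. From (\ref{tau}), there is $\zeta_1>0$ such that
\begin{equation}\label{small}
\sup_{|\eta^*-\eta_n(u_j)|\leq d_n}|\bar P(\theta_n,\eta^*)|=O(n^{-1/2-\zeta_1}).
\end{equation}
By equivalence of norms on polynomials of degree at most $K$, the derivatives of order $l$ of $\bar P(\theta_n,\cdot)$ at $\eta_n(u_j)$ are $O(d_n^{-l}n^{-1/2-\zeta_1})$.

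The polar form is linear in the polynomial and affine in each $T_s$. So $\E U_j(\theta_n)$ is the polar form of $\bar P(\theta_n,\cdot)$ at $(\E T_1,\ldots,\E T_K)$. Using (\ref{polar}) with center $\eta_n(u_j)$, and (\ref{T}), we obtain
\begin{equation}\label{bias}
\E U_j(\theta_n)=O(n^{-1/2-\zeta_1}).
\end{equation}

Next let $h_n=n^{-\alpha/4}$, fix $v\in\R^{p_1}$, and take $\beta=(\theta_n+h_nv,\eta^*)$ with $\eta^*$ as above. Apply Lemma \ref{change} with $s=1$. The bound (\ref{ortho}) still holds, and in the same way $|\E^\circ[HS_i']-J(\beta,u_j)|\lesssim n^{-1/2+\tau}$. With (\ref{rest}) and (\ref{Jlip}), this gives
$$\left|\bar P(\beta)+|\T_j|h_nJ(\beta_j,u_j)v\right|\lesssim Nh_n^2r^{-2}.$$
Since $2\epsilon<\alpha/4$, taking polar forms yields
\begin{equation}\label{slope}
\E U_j(\theta_n+h_nv)=-Nh_n\left(J(\beta_j,u_j)v+o(1)\right).
\end{equation}

\item \emph{The fluctuations.} Use (\ref{polar}) with center $\eta_n(u_j)$, together with (\ref{T}), (\ref{deriv}) and independence. This first gives the crude bound $\Vert U_j(\theta_n+h_nv)\Vert_2\lesssim N$.

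At $\theta_n$, the terms of order $l\geq2$ have $\mathbb{L}^2$ norm $\lesssim N(rN^{1/2})^{-l}\leq r^{-2}$. The term of order one has norm $\lesssim r^{-1}$, because $\partial_\eta\bar P(\beta_j)$ is bounded by (\ref{small}) and $d_n\geq n^{-1/2}$. As $r^{-2}\asymp N^{1/5}$, (\ref{rest}) gives
$$\Vert U_j(\theta_n)-\Psi(\beta_j)\Vert_2=o(N^{1/2}).$$

Take $c^0$ from Lemma \ref{finite}. Its indices belong to $\mathcal{C}$ for large $n$. Set $W_j=\sum_{i\in\T_j}\psi_i(\beta_j,c^0(u_j))$, so that
$$\Psi(\beta_j)-W_j=-\left(\hat c(\beta_j)-c^0(u_j)\right)'\sum_{i\in\T_j}B_i(\beta_j).$$
Since $Nd_n$ is a negative power of $n$, Lemma \ref{change} applies to the whole piece with $\beta=\beta_j$ and $s=0$. Under $\E^\circ$, the $B_i$ are martingale differences. Therefore $\E|v'\sum_iB_i(\beta_j)|^2\leq CN|v|_A^2$ for all $v$. By (\ref{chat}), (\ref{pyth}) and Lemma \ref{basic},
\begin{equation}\label{approx}
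N^{-1}\E|U_j(\theta_n)-W_j|^2\leq C\,\tr\left(\Sigma^0(u_j)-J(\beta_j,u_j)\right)+o(1),
\end{equation}
where $C$ does not depend on $c^0$.

\item \emph{The retained pieces.} For fixed $(\beta,u)$, we have $J(\beta,u)\to\I_k(\beta,u)$. Indeed, in (\ref{pyth}) the expectation can be replaced by $\E_{\beta,u}$ with a negligible error when $|c^*|\leq n$. The choice $c^*=c$ gives the lower limit. Fixed, finitely supported choices of $c^*$ give the upper limit.

Let $u\in(0,1)$ be such that $((\theta,\eta(u)),u)\notin\mathcal{E}$, and put $j=\lceil un/N\rceil$. On $E_j$, the pilot $\tilde\beta$ is within $O(n^{-\alpha/3})$ of $(\theta,\eta(u))$, and $\det\tilde A/\det A(\cdot,u)\to1$ uniformly by Lemma \ref{pilot}. For large $n$, the piece is thus retained on $E_j$. By (\ref{Jlip}) and Lemma \ref{pilot}(1), we also have $J(\beta_j,u_j)\to\I_k((\theta,\eta(u)),u)$. This holds for almost every $u$. By dominated convergence,
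\begin{equation}\label{riemann}
\frac Nn\sum_j(1-\chi_j)\to0,\qquad\frac Nn\sum_j\chi_jJ(\beta_j,u_j)\to\Sigma_k\qquad\mbox{in }\mathbb{L}^1.
\end{equation}

\item \emph{The central limit theorem.} The $W_j$ are independent. The comparison with $\E^\circ$ on a whole piece and Lemma \ref{basic} give $\Var(W_j)=N(\Sigma^0(u_j)+o(1))$. With Burkholder's inequality, the same comparison gives $\E|W_j|^4=O(N^2)$. By Lyapunov's theorem,
$$n^{-1/2}\sum_j(W_j-\E W_j)\Rightarrow\mathcal{N}\Big(0,\int_0^1\Sigma^0\Big).$$
Center $\chi_jU_j(\theta_n)-W_j$ by its conditional mean given the pieces up to $j-K-2$. Along each residue class of $j$ modulo $K+2$, the centered variables are martingale differences. Hence (\ref{bias}), (\ref{approx}) and (\ref{riemann}) give
$$\limsup_n\frac1n\E\Big|\sum_j\chi_jU_j(\theta_n)-\sum_j(W_j-\E W_j)\Big|^2\leq C\,\tr\Big(\int_0^1\Sigma^0-\Sigma_k\Big).$$
By Lemma \ref{finite}, the right-hand side can be made arbitrarily small. Therefore $n^{-1/2}U(\theta_n)\Rightarrow\mathcal{N}(0,\Sigma_k)$.

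\item \emph{The zero of $U$.} The same martingale decomposition, (\ref{slope}) and (\ref{riemann}) show that for each $v$,
$$(nh_n)^{-1}U(\theta_n+h_nv)\to-\Sigma_kv$$
in probability. Indeed, the centered sum has $\mathbb{L}^2$ norm $\lesssim(nN)^{1/2}$, which is smaller than $nh_n$ by a power of $n$. The left-hand side is a polynomial in $v$ of degree at most $K$, so its coefficients converge. Thus $n^{-1}\partial_\theta U\to-\Sigma_k$ in probability, uniformly on the ball with center $\theta_n$ and radius $h_n$.

With probability tending to one, $t\mapsto t+(n\Sigma_k)^{-1}U(t)$ is then a contraction of this ball. So $U$ has a unique zero there, equal to
$$\theta_n+(n\Sigma_k)^{-1}U(\theta_n)+o_\P(n^{-1/2}).$$
The first pilot is within $o_\P(h_n)$ of $\theta_n$. With probability tending to one, this zero is therefore $\hat\theta$, and both assertions follow.$\square$
\end{itemize}

\subsection{Auxiliary results}
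The moves which define $\mathcal{C}$ are those of the East model of statistical physics. The following bound is essentially due to \citet{CDG}. We include its short proof.

\begin{lem}\label{east}
Every reachable set is contained in $[0,4^k\ell]$.
\end{lem}

\paragraph{Proof of Lemma \ref{east}}
Say that site $t\geq0$ is occupied if the set meets $((t-1)\ell,t\ell]$. A site $t\geq1$ can change its state only when site $t-1$ is occupied. This rule is invariant under time reversal. We prove the following by induction on $h$: if the sites beyond $x$ are initially empty, and at most $h$ of them are ever occupied simultaneously, then no site beyond $x+2^h-1$ is ever occupied. Taking $x=0$ and $h=2k$ gives the lemma.

The case $h=0$ is trivial. Let $h\geq1$, take $x=0$ by translation, and put $y=2^{h-1}$. Suppose that at some time $[1,y]$ is empty while $(y,\infty)$ is not. Go back to the last move which made $(y,\infty)$ nonempty. Site $y$ was occupied at that move, and $[1,y]$ has had at most $h-1$ occupied sites since then. Reversing time and erasing the sites beyond $y$, we contradict the induction hypothesis.

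Hence $(y,\infty)$ never has more than $h-1$ occupied sites. The induction hypothesis gives the bound $y+2^{h-1}-1=2^h-1$.$\square$

\medskip
The last two lemmas replace a rank condition on $A$. The first is an estimate of Cartan type.

\begin{lem}\label{det}
For each $u$, consider the set of $\beta$ such that the ball with center $\beta$ and radius $2r$ lies in $\Theta$ and $\det A(\cdot,u)$ varies by more than a factor $2$ on it. This set has Lebesgue measure $\lesssim r^{1/2}$.
\end{lem}

\paragraph{Proof of Lemma \ref{det}}
Divide $\R^p$ into cubes of side $r^{1/2}$. Those within distance $2r$ of the boundary of $\Theta$ have total measure $O(r^{1/2})$. On the $2r$-neighborhood of any other cube in $\Theta$, approximate $A$ within $n^{-5}$ by a Taylor polynomial, whose degree depends only on $\epsilon$. Its determinant $D$ is a polynomial of degree $\lesssim1$. Since $A\succeq\nu^{-1}I$, we have $D/\det A\to1$ uniformly.

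For a nonzero polynomial $R$ in one variable, $|R'/R|$ is at most $\deg R$ divided by the distance to the nearest complex root. So the set $\{|R'|>t|R|\}$ has length at most $2(\deg R)^2/t$. Apply this with $t=1/(30pr)$ to $D$ and to all its partial derivatives, along the lines parallel to each axis. Outside a subset of the cube of relative measure $\lesssim r^{1/2}$, we obtain $|\partial^bD(\beta)|\leq t^{|b|}D(\beta)$ for all $b$. At such a point, Taylor's formula gives
$$|D(\beta+h)/D(\beta)-1|\leq\exp(2prt)-1<0.1\quad\mbox{for }|h|\leq2r.\ \square$$

\begin{lem}\label{rational}
Let $\mathcal{B}$ be a ball with center $\tilde\beta$ and radius $r$, and put $K_1=K+\lceil20/\epsilon\rceil$. Let $A(\beta)\succeq\nu^{-1}I$ be a symmetric matrix of size $\lesssim1$, with $\max_{\mathcal{B}}\det A\leq8\min_{\mathcal{B}}\det A$. Let $X(\beta)$ be a polynomial of degree at most two in the entries of $A(\beta)^{-1}$, whose coefficients are functions of $\beta$ with values in a Hilbert space. Assume that the derivatives of order at most $K_1+1$ of $A$ and of these coefficients are $O(n^3)$ on $\mathcal{B}$. Put $M=n^{-2}+\sup_{\mathcal{B}}\Vert X\Vert$. Then the Taylor polynomial $P$ of degree $K$ of $X$ at $\tilde\beta$ satisfies, on $\mathcal{B}$,
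$$\Vert\partial^bP(\beta)\Vert\lesssim Mr^{-|b|},\qquad\Vert X(\beta)-P(\beta)\Vert\lesssim M\left(|\beta-\tilde\beta|/r\right)^{K+1}+n^{-2}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{rational}}
Replace $A$ and the coefficients by their Taylor polynomials of degree $K_1$ at $\tilde\beta$. The errors are $\lesssim n^{-17}$. The resulting function $X^\circ$ is thus within $n^{-2}$ of $X$ on $\mathcal{B}$ for large $n$, and it has the same Taylor polynomial $P$.

By Cramer's rule, $X^\circ=R/D^2$, where $R$ and $D$ are polynomials of degree $\lesssim1$ and $D/\det A\to1$ uniformly. On $\mathcal{B}$, we therefore have $\max D\leq9\min D$ and $\Vert R\Vert\leq M\max D^2$.

Markov's inequality for a ball \citep{Kel} states that a polynomial $H$ satisfies $\sup_{\mathcal{B}}|\nabla H|\leq(\deg H)^2r^{-1}\sup_{\mathcal{B}}|H|$. By duality, the same bound holds for each partial derivative of a Hilbert-valued polynomial. Apply it repeatedly to $R$ and $D$, and differentiate the quotient. This gives $\Vert\partial^bX^\circ\Vert\lesssim Mr^{-|b|}$ on $\mathcal{B}$ for $|b|\leq K+1$. Both assertions follow from Taylor's formula.$\square$

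\end{document}
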